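# Critical Points of Siegel Modular Forms and Quasi-Period Maps in Higher Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We first attach to a Siegel modular form an equivariant map to the Lagrangian Grassmannian, which generalizes the ratio of the quasi-periods of an elliptic curve, and we prove that this map is surjective. It follows that in every genus the nondegenerate critical points of a nonzero modular form of positive weight are Zariski dense in the modular variety. For cusp forms the same holds along any algebraic subvariety. We then apply these results to gradient systems, and obtain cases of existential closedness for $j,j',j''$ in any number of variables.

## 1 Introduction

The derivative of a modular form is only quasi-modular, so its zeros are not permuted by the modular group. In genus one they are governed by the equivariant function $\tau+kF/F'$ attached to a form $F$ of weight $k$ [Sm]. For $F=\Delta$ this function is the ratio of the quasi-periods of the Weierstrass $\zeta$-function, and Heins [He] proved that it takes every value infinitely often. Saber–Sebbar [SS] and Balasubramanian–Gun [BG] showed that a nonconstant modular form has infinitely many inequivalent critical points. See [Se] for recent results in the case of $\Delta$.

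These theorems are instances of *existential closedness with derivatives*. For the $j$-function this is a conjecture of Aslanyan–Kirby [AK, Conjecture 1.6]: a system of algebraic equations in $z_\nu,j(z_\nu),j'(z_\nu),j''(z_\nu)$ should have solutions unless it is overdetermined. Aslanyan–Eterović–Mantova [AEM] settled the case of one unknown. Aslanyan [As] recently proved the version without derivatives, and showed that in general both half-planes must be allowed. For Shimura varieties, results without derivatives are given in [EZ].

The purpose of this work is to settle the existence problem for critical points of Siegel modular forms in every genus. To our knowledge, no analogue of [He, SS, BG] was known for any $g\ge2$. The difficulty is that a critical point solves $g(g+1)/2$ simultaneous quasi-modular equations. The theorems of Picard and Montel, which are available in genus one, fail for maps in several variables.

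### 1.1 Critical points and the quasi-period map

Let $\mathcal H_g$ be the Siegel upper half-space and $\Gamma\subseteq \mathrm{Sp}_{2g}(\mathbb Z)$ a subgroup of finite index. For a holomorphic function $F$, define the symmetric matrix $\nabla F$ by $dF=\operatorname{tr}(\nabla F\,d\tau)$. Let $\mathrm{LG}$ be the Lagrangian Grassmannian, and write $[U:V]$ for the column span of $\binom UV$.

**Definition 1.1.** Let $F\neq0$ be a modular form of weight $k>0$ for $\Gamma$. Its *quasi-period map* is

$$h_F:\{F\ne0\}\to \mathrm{LG}(\mathbb C),\qquad h_F(\tau)=[\tau E_F+1:E_F],\qquad E_F=k^{-1}\nabla F/F .$$

**Theorem 1.2** (Theorem 4.1, Corollary 4.2). *Let $F$ be as above.*

1. *The nondegenerate critical points of $F$ at which $F\ne0$ have Zariski dense image in $\Gamma\backslash\mathcal H_g$. In particular, they lie in infinitely many $\Gamma$-orbits.*
2. *The map $h_F$ is surjective, and each of its fibres has Zariski dense image in $\Gamma\backslash\mathcal H_g$.*
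3. *Let $S\subseteq\Gamma\backslash\mathcal H_g$ be an irreducible closed algebraic subvariety on which $F$ does not vanish identically, and let $\widetilde S\subseteq\mathcal H_g$ be its preimage. Assume that $F$ is a cusp form or that $S$ is compact. Then the nondegenerate critical points of $F|_{\widetilde S_{\rm reg}}$ at which $F\neq 0$ have Zariski dense image in $S$.*

The main step is to show that $h_F$ takes a *real* value at a point where it is locally invertible. We do this by maximizing a plurisubharmonic function on the set where the non-holomorphic completion of $E_F$ has norm at most one. This adapts the classical description of the Shilov boundary of an analytic polyhedron, see [Br]. Most of the work lies in showing that the set is nonempty and stays away from the zeros of $F$, also at the cusps.

### 1.2 Gradient systems and existential closedness

The proofs apply to products of Siegel spaces, and the solutions persist under perturbation of the equations.

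**Theorem 1.3** (Theorem 4.3, Corollary 4.5). *Let $F\ne0$ be a modular form on a product of Siegel spaces, of positive weight in each factor. Let $\Phi,\Psi$ be rational functions of $\tau$ with values in the same space of matrices as $\nabla F$. Then the system*

$$\nabla F=\Phi+F\Psi,\qquad F\ne0,$$

*has solutions, and no nonzero polynomial in the entries of $\tau$ and in modular forms vanishes on all of them. In particular, $\nabla F$ is surjective.*

On $\mathcal H_1^n$ this proves the conjecture of [AK], with Zariski dense solutions, for a class of systems of $n$ equations involving all $n$ second derivatives. We do not prove that conjecture for arbitrary systems.

### Organization of the paper

Section 2 collects standard facts on modular forms and on the Lagrangian Grassmannian. In Section 3 we construct real values of the quasi-period map. In Section 4 we deduce the theorems above and discuss the limits of the method. The matrix computations are given in Appendix A.

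## 2 Review on Siegel modular forms and the Lagrangian Grassmannian

### 2.1 Modular forms on products of Siegel spaces

Fix positive integers $g_1,\dots,g_n$ with sum $g$. Let $\mathrm{Sym}$ be the space of symmetric block-diagonal matrices with blocks of these sizes, and let $D$ be its dimension. Put

$$\mathcal H=\{\tau=X+iY\in \mathrm{Sym}(\mathbb C): Y>0\},\qquad G=\prod_\nu \mathrm{Sp}_{2g_\nu}.$$

We write $\gamma\in G$ as $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ with block-diagonal entries. We set $J=c\tau+d$ and $\gamma\tau=(a\tau+b)J^{-1}$.

A weight $k=(k_1,\dots,k_n)\in\mathbb Z^n$ is identified with the matrix that equals the scalar $k_\nu$ on the $\nu$th block. For a block-diagonal matrix $A$ we write $\det(A)^k=\prod_\nu\det(A_\nu)^{k_\nu}$. Put $(F|\gamma)(\tau)=\det(J)^{-k}F(\gamma\tau)$.

Let $\Gamma\subseteq G(\mathbb Z)$ have finite index, and let $\Gamma_0\subseteq\Gamma$ be a normal subgroup of finite index in $G(\mathbb Z)$. Fix an even $N>0$ such that $\Gamma_0$ contains the translations by $\frac N2\mathrm{Sym}(\mathbb Z)$.

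A modular form of weight $k$ for $\Gamma$ is a holomorphic function with $F|\gamma=F$ for $\gamma\in\Gamma$, such that each $F|\gamma$ with $\gamma\in G(\mathbb Z)$ has an absolutely convergent expansion

$$\sum_{T\in \mathrm{Sym}(\mathbb Z),\ T\ge0}a(T)\,e^{2\pi i\operatorname{tr}(T\tau)/N}.\tag{2.1}$$

In particular, $F$ is bounded on $\{Y\ge Y_0\}$ for every $Y_0>0$. The Petersson norm $\|F\|=|F|\det(Y)^{k/2}$ is $\Gamma$-invariant.

We use the following classical facts [Fr, Kl, BB].

**(F1)** There is a set $\mathfrak F\subset\mathcal H$ meeting every $G(\mathbb Z)$-orbit, on which $X$ is bounded, $Y\ge c_0\cdot 1$ for some $c_0>0$, and the blocks of $Y$ are Minkowski reduced. The closure of Minkowski's domain is a rational polyhedral cone. Hence on $\mathfrak F$ the matrix $Y$ lies in one of finitely many cones $\sum_{\mu=1}^D\mathbb R_{\ge0}B_\mu$, where the $B_\mu\in\mathrm{Sym}(\mathbb Z)$ are positive semidefinite and form a basis of $\mathrm{Sym}(\mathbb R)$.

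**(F2)** Let $r=(r_\nu)$ with $0\le r_\nu\le g_\nu$, and let $\tau^{(r)}$ consist of the upper left $r_\nu\times r_\nu$ corners of the blocks of $\tau$. Keeping only the terms of (2.1) with $T$ supported in these corners gives a modular form $(F|\gamma)^{(r)}$ of weight $k$ in $\tau^{(r)}$. This is Siegel's operator. Suppose that $\sum r_\nu$ is minimal among all pairs $(r,\gamma)$ with $(F|\gamma)^{(r)}\ne0$. Then $(F|\gamma)^{(r)}$ is a cusp form, or a constant if $r=0$.

**(F3)** The Petersson norm of a cusp form tends to zero at infinity in $\Gamma\backslash\mathcal H$. The cusp forms of all weights have no common zero in $\mathcal H$.

**(F4)** The quotient $\Gamma\backslash\mathcal H$ is quasi-projective, and each closed subvariety is the common zero set of finitely many modular forms.

### 2.2 The Lagrangian Grassmannian

Let $\mathrm{LG}$ be the product of the Lagrangian Grassmannians of the factors. It has dimension $D$. Its points are the spans $[U:V]$ of rank $g$, where $U,V$ are block-diagonal and $V^tU$ is symmetric. Put $\infty=[1:0]$.

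The orbit $G(\mathbb Z)\infty=\mathrm{LG}(\mathbb Q)$ is dense in $\mathrm{LG}(\mathbb R)$. In suitable charts the inclusion $\mathrm{LG}(\mathbb R)\subset\mathrm{LG}(\mathbb C)$ is $\mathbb R^D\subset\mathbb C^D$.

**Lemma 2.1.** *For every $\ell\in\mathrm{LG}(\mathbb C)$, the closure of $\Gamma\ell$ contains $\mathrm{LG}(\mathbb R)$.*

*Proof.* Let $\gamma_1\in G(\mathbb Z)$. The group $\Gamma_0$ is Zariski dense in $G$, so there is $\gamma\in\Gamma_0$ such that $\gamma_1^{-1}\gamma\ell=[\xi:1]$ for some $\xi$. Let $t_m$ be the translation by $mN\cdot1$. Then

$$t_m[\xi:1]=[1:(\xi+mN)^{-1}]\to\infty .$$

Hence the elements $\gamma_1t_m\gamma_1^{-1}\gamma\in\Gamma_0$ move $\ell$ arbitrarily close to $\gamma_1\infty$. ∎

Consider the Hermitian matrix $H(U,V)=(V^*U-U^*V)/2i$ and the closed set

$$\mathcal D=\{[U:V]: H(U,V)\le0\}.$$

This set is $G(\mathbb R)$-invariant, because $H$ is defined by the symplectic form and complex conjugation.

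**Lemma 2.2.** *Every point of $\mathcal D\setminus\mathrm{LG}(\mathbb R)$ lies on an embedded holomorphic disc contained in $\mathcal D$.*

*Proof.* We have

$$4H=(U+iV)^*(U+iV)-(U-iV)^*(U-iV).$$

So $U-iV$ is invertible on $\mathcal D$, and the Cayley chart $\omega=(U+iV)(U-iV)^{-1}$ identifies $\mathcal D$ with $\{\omega\in\mathrm{Sym}(\mathbb C):\omega^*\omega\le1\}$.

If $\omega$ is unitary, then $H=0$. The Lagrangian is then symplectically orthogonal to its conjugate, hence equal to it, and so it is real.

Otherwise, use the Takagi factorization in each block to write $\omega=u\operatorname{diag}(\sigma_1,\dots,\sigma_g)u^t$, with $u$ unitary and $0\le\sigma_l\le1$. Some $\sigma_l$ is less than $1$. Letting this entry vary in the open unit disc gives the required disc. ∎

## 3 Real values of the quasi-period map

### 3.1 Quasi-modular transformation law and its completion

Let $\mathcal P=\mathcal H\times\mathrm{Sym}(\mathbb C)$. For $(\tau,E)\in\mathcal P$ and $\gamma\in G(\mathbb R)$, put

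$$\gamma(\tau,E)=(\gamma\tau,\ JEJ^t+cJ^t),\qquad h(\tau,E)=[\tau E+1:E],\tag{3.1}$$

$$Z(\tau,E)=2Y^{1/2}\big(E+(\tau-\bar\tau)^{-1}\big)Y^{1/2}=2Y^{1/2}EY^{1/2}-i .$$

The first formula is the quasi-modular transformation law, and $E+(\tau-\bar\tau)^{-1}$ is the usual non-holomorphic completion [Sh, KPSW]. Matrix norms below are operator norms.

**Lemma 3.1.**

1. *The map $h:\mathcal P\to\mathrm{LG}(\mathbb C)$ is a $G(\mathbb R)$-equivariant submersion, and $h^{-1}(\infty)=\{E=0\}$.*
2. *If $(\tau',E')=\gamma(\tau,E)$, then $\operatorname{tr}(kE'd\tau')=\operatorname{tr}(kE\,d\tau)+d\log\det(J)^k$.*
3. *We have $h(\tau,E)\in\mathcal D$ if and only if $\|Z(\tau,E)\|\le1$.*

The proof is given in Appendix A.

From now on, $F\ne0$ is a modular form for $\Gamma$ with all $k_\nu>0$. We fix an irreducible closed subvariety $S\subseteq\Gamma\backslash\mathcal H$ on which $F$ does not vanish identically, and denote its preimage by $\widetilde S$.

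**Definition 3.2.** Let

$$W^\circ=\{(\tau,E):\ \tau\in\widetilde S_{\rm reg},\ F(\tau)\neq0,\ \operatorname{tr}(kE\,d\tau)=d\log F\ \text{ on }T_\tau\widetilde S\}.$$

Let $W$ be the closure of $W^\circ$ in $\{F\ne0\}\subset\mathcal P$, and put

$$K=W\cap h^{-1}(\mathcal D)=\{w\in W:\|Z(w)\|\le1\}.$$

The set $W$ is the conormal variety of $\widetilde S$, translated by $d\log F$. It is therefore analytic of pure dimension $D$. Moreover, $W^\circ$ is a manifold whose complement in $W$ is a nowhere dense analytic subset. When $S=\Gamma\backslash\mathcal H$, the set $W$ is the graph of $E_F=k^{-1}\nabla F/F$, and $h|_W$ is $h_F$.

By Lemma 3.1, for $\gamma\in G(\mathbb Z)$ the sets $\gamma^{-1}W^\circ$, $\gamma^{-1}W$ and $\gamma^{-1}K$ are those attached to the pair $(F|\gamma,\gamma^{-1}\widetilde S)$. In particular, $W^\circ$, $W$ and $K$ are $\Gamma$-invariant.

### 3.2 A lower bound for the Petersson norm

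The next proposition is a gradient inequality of Łojasiewicz type which holds uniformly up to the cusps. As in the local case, it rests on the curve selection lemma [Ło]: if $x$ lies in the closure of a semianalytic set $A$, there is a real analytic arc $x(t)$ with $x(0)=x$ and $x(t)\in A$ for small $t>0$.

**Proposition 3.3.** *There is $c_1>0$ such that $\|F\|\ge c_1$ on $K$.*

*Proof.* Suppose that $\|F\|\to0$ along a sequence in $K$. There are only finitely many pairs $(F|\gamma,\gamma^{-1}\widetilde S)$. After passing to one of them and to a subsequence, we may assume that the sequence lies over $\mathfrak F$, with $Y$ in a single cone $\sum\mathbb R_{\ge0}B_\mu$ from (F1). Since $Y\ge c_0$, we have $F\to0$ along the sequence.

**Step 1. Coordinates at the limit point.** Write $\tau=\sum s_\mu B_\mu$ and $q_\mu=e^{2\pi is_\mu/N}$. Along the sequence $|q_\mu|\le1$, so we may assume that $q\to q^*$. Let $I=\{\mu:q_\mu^*=0\}$, and put $y_\mu=\lim\operatorname{Im}s_\mu\geq 0$ for $\mu\notin I$.

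The inequality $Y\ge c_0$ shows that $\sum_{\mu\notin I}y_\mu B_\mu$ is positive definite on the kernel of $\sum_{\mu\in I}B_\mu$. Both matrices are positive semidefinite, so for small $\epsilon>0$

$$Y^\flat=\sum_{\mu\notin I}(y_\mu-\epsilon)B_\mu+\sum_{\mu\in I}B_\mu>0 .$$

The numbers $\operatorname{tr}(TB_\mu)$ are nonnegative integers, so (2.1) is a power series in $q$. It converges absolutely at $\tau=iY^\flat$, hence on an open polydisc containing $q^*$.

Thus $F$ is holomorphic near $q^*$, and $F(q^*)=0$. The same argument applies to the forms defining $\widetilde S$ in (F4). So near $q^*$, off the coordinate hyperplanes, $\widetilde S$ is given by an analytic set $\Sigma$ in the polydisc. We discard the components of $\Sigma$ contained in these hyperplanes.

**Step 2. Bounds on the covector.** Write $\operatorname{tr}(kE\,d\tau)=\sum e_\mu ds_\mu$, where $e_\mu=\operatorname{tr}(kEB_\mu)$. On $K$ we have $\|Y^{1/2}EY^{1/2}\|\le1$. Therefore

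$$|e_\mu|\le\max_\nu k_\nu\cdot\operatorname{tr}(B_\mu Y^{-1}).$$

The right side is bounded because $Y\ge c_0$. It tends to zero for $\mu\in I$, because

$$\sum_\mu\operatorname{Im}(s_\mu)\operatorname{tr}(B_\mu Y^{-1})=g$$

and all terms are nonnegative. We may thus assume that $e\to e^*$, with $e^*_\mu=0$ for $\mu\in I$.

**Step 3. Curve selection.** Let $A$ be the set of $(q,e)$ near $(q^*,e^*)$ such that $q\in\Sigma_{\rm reg}$, $\ F(q)\prod q_\mu\ne0$, and

$$\frac{dF}F=\frac N{2\pi i}\sum_\mu e_\mu\frac{dq_\mu}{q_\mu}\quad\text{on }T_q\Sigma .\tag{3.2}$$

After clearing denominators, (3.2) is expressed by the vanishing of minors. So $A$ is a difference of analytic sets. Its closure contains $(q^*,e^*)$, because $W^\circ$ is dense in $W$.

Choose a real analytic arc $(q(t),e(t))$ that starts at $(q^*,e^*)$ and lies in $A$ for $t>0$. Evaluate (3.2) on $t\,d/dt$ and let $t\to0$. This gives

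$$\operatorname{ord}_{t=0}F(q(t))=\frac N{2\pi i}\sum_\mu e_\mu^*\operatorname{ord}_{t=0}q_\mu(t).$$

The left side is a positive integer. Every term on the right vanishes, since $e_\mu^*=0$ for $\mu\in I$ and $\operatorname{ord}q_\mu=0$ for $\mu\notin I$. This is a contradiction. ∎

### 3.3 Existence of points in $K$

**Proposition 3.4.** *If $S=\Gamma\backslash\mathcal H$, then $K\ne\emptyset$.*

*Proof.* Replacing $F$ by some $F|\gamma$, we may assume by (F2) that $f=F^{(r)}$ is a nonzero cusp form or a nonzero constant. By (F3),

$$|f|\le C\det(Y^{(r)})^{-k/2}.$$

Let $c_2$ be the maximum of $|f|$ on $\{Y^{(r)}=1\}$. It is positive because $f\neq0$. Fix $0<\delta<1$ with $C\delta^{1/2}<c_2/2$.

Let $Y_L$ be the diagonal matrix with entries $1$ in the corners selected by $r$, and entries $L$ elsewhere. Consider the region and the function

$$\Omega_L=\{\tau:\ \delta Y_L\le Y\le Y_L\},\qquad u=|F|\det(Y_L^{-1}Y)^k .$$

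The region is compact modulo the translations by $N\,\mathrm{Sym}(\mathbb Z)$, so $u$ has a maximum on it. By (2.1) and dominated convergence, $F(\tau)-f(\tau^{(r)})\to0$ uniformly on $\Omega_L$ as $L\to\infty$.

On $\Omega_L$ the matrix $Y_L^{-1/2}YY_L^{-1/2}$ is at most $1$, and its corners are $Y^{(r)}$. Fischer's inequality gives $\det(Y_L^{-1}Y)_\nu\le\det Y^{(r)}_\nu\le 1$ in each block. Hence

$$u\le C\det(Y_L^{-1}Y)^{k/2}+o(1).$$

Where $Y-\delta Y_L$ is singular, this is at most $C\delta^{1/2}+o(1)$. On the other hand, the maximum of $u$ on $\{Y=Y_L\}$ is $c_2+o(1)$. So for large $L$ the maximum on $\Omega_L$ is attained at a point $\tau=X+iY$ with $F(\tau)\ne0$ and $Y>\delta Y_L$.

Put $E=E_F(\tau)$. At this point

$$d\log u=\operatorname{tr}(k\operatorname{Re}E\;dX)+\operatorname{tr}\big(k(Y^{-1}-\operatorname{Im}E)\,dY\big).$$

Within $\Omega_L$ we may vary $X$ freely, and we may decrease $Y$ by any small positive semidefinite matrix. Therefore $\operatorname{Re}E=0$ and $\operatorname{Im}E\le Y^{-1}$.

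Now let $B\in\mathrm{Sym}(\mathbb R)$ be positive semidefinite. The function $\zeta\mapsto F(\tau+\zeta B)$ is bounded and holomorphic on $\operatorname{Im}\zeta\ge0$. On the real axis its modulus is at most $|F(\tau)|$, by the maximality of $u(\tau)$. The Phragmén–Lindelöf principle gives

$$|F(\tau+itB)|\le|F(\tau)|\qquad(t\ge0).$$

Differentiating at $t=0$ yields $\operatorname{tr}(k\operatorname{Im}E\cdot B)\ge0$. Hence $\operatorname{Im}E\ge0$.

It follows that $Z=i\,(2Y^{1/2}\operatorname{Im}E\;Y^{1/2}-1)$ has norm at most one. ∎

**Proposition 3.5.** *If $F$ is a cusp form or $S$ is compact, then $K\ne\emptyset$.*

*Proof.* In both cases $\|F\|$ attains a positive maximum on $\widetilde S$, say at $\tau_0$. Put $E_0=\frac i2(\operatorname{Im}\tau_0)^{-1}$, so that $Z(\tau_0,E_0)=0$. It suffices to show that $(\tau_0,E_0)\in W$.

Let $p$ be the linear form $d\log F-\operatorname{tr}(kE_0\,d\tau)$ at $\tau_0$. The differential of $\log\|F\|$ at $\tau_0$ is $\operatorname{Re}p$. With $x=\tau-\tau_0$, maximality gives

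$$\operatorname{Re}p(x)\le C|x|^2\quad\text{on }\widetilde S\text{ near }\tau_0.\tag{3.3}$$

If $\tau_0$ is a regular point of $\widetilde S$, then $p$ vanishes on the tangent space and we are done.

In general, choose a linear projection $y=\pi(x)$ to $\mathbb C^{\dim S}$ whose kernel meets the tangent cone of $\widetilde S$ at $\tau_0$ only in $0$. It makes the germ of $\widetilde S$ a finite branched covering, on which $|x|\le C|y|$ [Ch].

The sum of $p$ over the fibres is a holomorphic function of $y$ vanishing at $0$. By (3.3) its real part is at most $C|y|^2$. Its linear term must therefore vanish, and the sum is $O(|y|^2)$. Combining this with (3.3), we get $|\operatorname{Re}p|\le C|y|^2$ on every sheet.

Take a vector $v\neq 0$ outside the tangent cone of the branch locus. For some $\epsilon>0$ and all small $t>0$, the ball of radius $\epsilon t$ about $tv$ avoids that locus. On a sheet over this ball, $\operatorname{Re}p$ is a harmonic function of $y$ of size $O(t^2)$. Its gradient at the centre is thus $O(t)$.

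We obtain regular points $\tau_t\to\tau_0$ at which the restriction of $p$ to $T_{\tau_t}\widetilde S$ has norm $O(t)$. Hence there are $E_t\to E_0$ with $(\tau_t,E_t)\in W^\circ$. ∎

### 3.4 The maximum principle

Let $R$ be the set of points of $W^\circ$ at which $h|_{W^\circ}$ is locally biholomorphic and takes a value in $\mathrm{LG}(\mathbb R)$. Near each of its points, the inclusion $R\subset W^\circ$ is isomorphic to $\mathbb R^D\subset\mathbb C^D$.

**Theorem 3.6.** *If $K\ne\emptyset$, then $R\ne\emptyset$.*

*Proof.* **Step 1. An extremal point.** By (F3) there is a cusp form $\chi$, of some weight $l$, that does not vanish identically on $K$. Choose $M>0$ with $Mk_\nu>l_\nu$ for all $\nu$, and put

$$\psi=\log\|\chi\|-M\log\|F\|=\log|\chi F^{-M}|-\sum_\nu\frac{Mk_\nu-l_\nu}2\log\det Y_\nu .$$

This function of $\tau$ is $\Gamma$-invariant. It is strictly plurisubharmonic where $\chi F\ne0$.

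Take a maximizing sequence for $\psi$ on $K$. By Proposition 3.3, $\|\chi\|$ is bounded away from zero along it. By (F3), after translating by $\Gamma$, the points $\tau$ stay in a compact set. The matrices $E$ are then bounded, because $\|Z\|\le1$. Any limit point satisfies $\|F\|\ge c_1$, and therefore belongs to $K$.

So $\psi$ attains its maximum on $K$ over some $\tau_0$. The fibre of $K$ over $\tau_0$ is compact. Choose a point $w_0=(\tau_0,E_0)$ of this fibre that maximizes $\operatorname{tr}(E^*E)$.

**Step 2. The set $K$ contains no positive-dimensional analytic germ at $w_0$.** Otherwise there would be a nonconstant holomorphic map from a disc to $K$ sending $0$ to $w_0$. Along this disc $\psi$ is subharmonic with an interior maximum, hence constant. Strict plurisubharmonicity forces $\tau\equiv\tau_0$. Then $\operatorname{tr}(E^*E)$ has an interior maximum, so $E$ is constant too. This is a contradiction.

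**Step 3. The value $h(w_0)$ is real.** Suppose not. Lemma 2.2 gives a disc in $\mathcal D$ through $h(w_0)$, locally defined by $D-1$ equations. Since $W$ has pure dimension $D$, the preimage of this disc in $W$ has dimension at least one at $w_0$. The preimage is contained in $K$, which contradicts Step 2.

**Step 4. Moving off the branch locus.** The fibre of $h|_W$ through $w_0$ is contained in $K$. By Step 2, $w_0$ is an isolated point of it. Hence $h$ makes a neighbourhood of $w_0$ in $W$ a finite branched covering of a connected neighbourhood of $h(w_0)$ [Ch].

The branch locus and the image of $W\setminus W^\circ$ lie in a proper analytic subset of the latter neighbourhood. Such a subset cannot contain all real points near $h(w_0)$. Any preimage, under this covering, of a real point outside it belongs to $R$. ∎

## 4 Critical points and applications

### 4.1 Surjectivity of the quasi-period map

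**Theorem 4.1.** *Assume that $S=\Gamma\backslash\mathcal H$, or that $F$ is a cusp form, or that $S$ is compact. For $\ell\in\mathrm{LG}(\mathbb C)$, let $C_\ell$ be the set of points of $W^\circ$ at which $h|_{W^\circ}$ is locally biholomorphic with value $\ell$. Then the closure of $\Gamma C_\ell$ contains the nonempty set $R$, and the image of $C_\ell$ in $S$ is Zariski dense.*

*Proof.* The set $R$ is nonempty by Propositions 3.4 and 3.5 and Theorem 3.6.

Let $w\in R$. By Lemma 2.1 there are $\gamma_m\in\Gamma$ with $\gamma_m\ell\to h(w)$. Inverting $h$ near $w$ gives points $w_m\to w$ in $W^\circ$ with $h(w_m)=\gamma_m\ell$. By equivariance, $\gamma_m^{-1}w_m\in C_\ell$. This proves the first assertion.

A modular form that vanishes on the image of $C_\ell$ therefore vanishes on $R$. It then vanishes on a nonempty open subset of $W^\circ$, and so on a nonempty open subset of $\widetilde S$. Since $S$ is irreducible, it vanishes on $S$. By (F4) the image of $C_\ell$ is Zariski dense. ∎

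**Corollary 4.2.** *Under the same assumptions, the nondegenerate critical points of $F|_{\widetilde S_{\rm reg}}$ at which $F\ne0$ have Zariski dense image in $S$.*

*Proof.* By Lemma 3.1(1), $C_\infty$ is the set of points where $W^\circ$ meets $\{E=0\}$ transversally.

Choose local coordinates $(x',x'')$ with $\widetilde S=\{x''=0\}$, and write $\operatorname{tr}(kE\,d\tau)=\eta'dx'+\eta''dx''$. Then $W^\circ$ is given by $x''=0$ and $\eta'=\partial_{x'}\log F$. It meets $\{\eta=0\}$ transversally exactly where $\partial_{x'}F=0$ and the Hessian $\partial^2_{x'}F$ is invertible. Apply Theorem 4.1 with $\ell=\infty$. ∎

This proves Theorem 1.2. For $g=1$ and $F=\Delta$ we have $h_F=\tau+6/(\pi iE_2)$, and part (2) recovers the theorem of Heins.

### 4.2 Gradient systems

We now take $S=\Gamma\backslash\mathcal H$. Let $M(\Gamma)$ be the direct sum of the spaces of modular forms of all weights. An element of $\mathbb C[\mathrm{Sym}]\otimes M(\Gamma)$ is evaluated at $\tau\in\mathcal H$ by evaluating both factors at $\tau$.

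**Theorem 4.3.** *Let $O\subseteq\mathrm{Sym}(\mathbb C)$ be an open set meeting $\mathrm{Sym}(\mathbb R)$. Let $\Phi,\Psi:O\cap\mathcal H\to\mathrm{Sym}(\mathbb C)$ be bounded holomorphic maps. Then the solutions of*

$$\nabla F=\Phi+F\Psi,\qquad F\ne0\tag{4.1}$$

*accumulate at every point of $O\cap\mathrm{Sym}(\mathbb R)$. No nonzero element of $\mathbb C[\mathrm{Sym}]\otimes M(\Gamma)$ vanishes on all of them.*

*Proof.* **Step 1. Construction of solutions.** Let $\tau_*$ be a nondegenerate critical point of $F$ with $F(\tau_*)\ne0$. Then $E_F(\tau_*)=0$, and $dE_F$ is invertible at $\tau_*$.

Let $x\in O\cap\mathrm{Sym}(\mathbb R)$ satisfy $[x:1]=\gamma\infty$ for some $\gamma\in\Gamma$. Such $x$ are dense in $O\cap\mathrm{Sym}(\mathbb R)$ by Lemma 2.1. The block $c$ of $\gamma$ is invertible, and $x=ac^{-1}$.

Fix positive integers $\alpha_1,\dots,\alpha_n$. Let $A_m$ be the matrix equal to the scalar $Nm^{\alpha_\nu}$ on the $\nu$th block. Define $\gamma_m\in\Gamma$ as the translation by $A_m$ followed by $\gamma$. Its automorphy factor is $J_m=c(\tau+A_m)+d$. Uniformly for $\tau$ near $\tau_*$,

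$$J_m^{-1}\to0,\qquad |\det (J_m)_\nu|\asymp m^{\alpha_\nu g_\nu},\qquad \gamma_m\tau=x+(b-xd)J_m^{-1}\to x .$$

The graph of $E_F$ is $\Gamma$-invariant. So by (3.1), equation (4.1) at the point $\gamma_m\tau$ is equivalent to

$$E_F(\tau)=-J_m^{-1}c+k^{-1}J_m^{-1}\Big(\frac{\Phi(\gamma_m\tau)}{\det(J_m)^kF(\tau)}+\Psi(\gamma_m\tau)\Big)J_m^{-t}.$$

The right side is holomorphic and tends to zero uniformly near $\tau_*$. By Rouché's theorem in several variables, for large $m$ there is a solution $\tau_m$, and we may take $\tau_m\to\tau_*$. The points $\gamma_m\tau_m$ solve (4.1) and tend to $x$. This proves the first assertion.

**Step 2. Zariski density.** Suppose that $Q=\sum_lQ_l$ vanishes on all solutions, where $l$ runs over a nonempty finite set of weights and

$$Q_l(x,\tau)=\sum_\beta x^\beta f_{l,\beta}(\tau)\neq0,\qquad f_{l,\beta}\text{ modular of weight }l.$$

Choose the $\alpha_\nu$ so that the numbers $\sum_\nu\alpha_\nu g_\nu l_\nu$ are pairwise distinct, and let $l^0$ give the largest one. At the solutions of Step 1 we have

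$$0=\sum_l\det\big(J_m(\tau_m)\big)^l\,Q_l(\gamma_m\tau_m,\tau_m).$$

Divide by $\det(J_m(\tau_m))^{l^0}$ and let $m\to\infty$. We get $Q_{l^0}(x,\tau_*)=0$.

This holds for a dense set of $x\in O\cap\mathrm{Sym}(\mathbb R)$ and for every $\tau_*$. So every $f_{l^0,\beta}$ vanishes at every $\tau_*$. By Corollary 4.2 all these forms are zero, which contradicts $Q_{l^0}\ne0$. ∎

Rational functions are holomorphic and bounded near a general real point. Hence Theorem 1.3 follows.

**Example 4.4.** Let $\theta(\tau,z)$ be the Riemann theta function of genus $g$. The function $F=\theta(\tau,0)^8$ is a modular form of weight $4$ for a congruence subgroup. By the heat equation, $\nabla F/F$ is a nonzero constant multiple of

$$\theta(\tau,0)^{-1}\big(\partial_{z_i}\partial_{z_j}\theta(\tau,0)\big)_{i,j}.$$

Theorem 4.3 shows that this matrix takes every complex symmetric value. In particular, a Zariski dense set of principally polarized abelian varieties admit a period matrix for which $\theta(\tau,0)\ne0$ and $\theta(\tau,z)=\theta(\tau,0)+O(|z|^4)$.

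### 4.3 Existential closedness for $j$ with derivatives

Take all $g_\nu=1$ and $\Gamma=\mathrm{SL}_2(\mathbb Z)^n$, with coordinates $z_1,\dots,z_n$. Let $F$ be a nonzero polynomial in the Eisenstein series $E_4(z_\nu),E_6(z_\nu)$, of weight $k_\nu>0$ in $z_\nu$. For $\Phi_\nu,\Psi_\nu\in\mathbb C(z_1,\dots,z_n)$, consider the system

$$\partial F/\partial z_\nu=\Phi_\nu+F\Psi_\nu\quad(1\le\nu\le n),\qquad F\ne0 .\tag{4.2}$$

Ramanujan's identities give

$$\frac1{2\pi i}\frac{\partial F}{\partial z_\nu}=\frac{k_\nu}{12}E_2(z_\nu)F+\vartheta_\nu F,$$

where the Serre derivative $\vartheta_\nu F$ is modular. Thus (4.2) expresses each $E_2(z_\nu)$ as a rational function of the $3n$ quantities $z_\mu,E_4(z_\mu),E_6(z_\mu)$.

Recall that $\mathbb C(E_4,E_6)=\mathbb C(j,j')$ and $\mathbb C(E_2,E_4,E_6)=\mathbb C(j,j',j'')$. So (4.2) defines an irreducible variety $V\subset\mathbb C^{4n}$ in the coordinates $(z,j,j',j'')$, which projects birationally onto the coordinates $(z,j,j')$. In particular, $V$ is broad and free in the sense of [AK].

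**Corollary 4.5.** *The points $(z,j(z),j'(z),j''(z))$ with $z\in\mathcal H_1^n$ that lie on $V$ are Zariski dense in $V$.*

*Proof.* Here $\mathbb C[\mathrm{Sym}]\otimes M(\Gamma)$ is the polynomial ring in the $z_\nu,E_4(z_\nu),E_6(z_\nu)$. By Theorem 4.3, the solutions of (4.2) are Zariski dense in its spectrum, to which $V$ is birational. ∎

We close with the limits of the argument. The gradient form of the equations is essential in Proposition 3.3, where it keeps $K$ away from the divisor of $F$. For a general system of quasi-modular equations, or for a meromorphic $F$, we have no such bound, and the maximum in Theorem 3.6 need not exist. For this reason the general conjecture of [AK] is not settled here. We also have not proved that $K$ is nonempty when $S$ is a noncompact proper subvariety and $F$ is not cuspidal. This is the only missing step for extending Theorem 1.2(3) to that case.

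## Appendix A. Transformation laws

We prove Lemma 3.1. The symplectic relations give

$$cJ^t=Jc^t,\qquad ad^t-bc^t=1,\qquad d(\gamma\tau)=J^{-t}\,d\tau\,J^{-1}.$$

Write $(\tau',E')=\gamma(\tau,E)$.

**Equivariance.** We have

$$\gamma\binom{\tau E+1}{E}J^t=\binom{\tau'JEJ^t+aJ^t}{JEJ^t+cJ^t}=\binom{\tau'E'+1}{E'},$$

because

$$aJ^t-\tau'cJ^t=a(\tau c^t+d^t)-(a\tau+b)c^t=1 .$$

For fixed $\tau$, the map $E\mapsto h(\tau,E)$ is an isomorphism onto the open set of $[U:V]$ with $U-\tau V$ invertible. Its inverse is $E=V(U-\tau V)^{-1}$. Hence $h$ is a submersion, and (3.1) is a group action. Clearly $h=\infty$ exactly when $E=0$.

**The one-form.** The matrix $k$ commutes with all block-diagonal matrices. So

$$\operatorname{tr}(kE'd\tau')=\operatorname{tr}(kJ^{-1}E'J^{-t}d\tau)=\operatorname{tr}(kE\,d\tau)+\operatorname{tr}(kJ^{-1}c\,d\tau).$$

The last term is $d\log\det(J)^k$.

**The Hermitian form.** Since $E$ is symmetric, $E^*=\bar E$. Completing the square gives

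$$
\begin{aligned}
H(\tau E+1,E)&=E^*YE-\operatorname{Im}E\\
&=\big(E-\tfrac i2Y^{-1}\big)^*Y\big(E-\tfrac i2Y^{-1}\big)-\tfrac14Y^{-1}\\
&=\tfrac14Y^{-1/2}(Z^*Z-1)Y^{-1/2}.
\end{aligned}
$$

This is negative semidefinite exactly when $\|Z\|\le1$. ∎
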